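\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{A Short Proof of the Lower Bound for Monotone Protocols in the GKS Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Gilmer, Kouck\'y and Saks approached the sensitivity conjecture through a
communication game played on an array of $n$ bits. Their main lower bound says
that a monotone protocol for this game has cost at least
$\lfloor\sqrt{n}\rfloor$. We give a short proof, based on an input for which the
message contains the fewest 1's.

The proof yields the bound $\lceil\sqrt{n}\rceil$. This is attained by the AND-OR
protocol, so it is the exact cost of the best monotone protocol for every $n$.
\end{abstract}

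\section{Introduction}

\subsection{The Communication Game}
This note concerns the following game $G_n$, due to Gilmer, Kouck\'y and Saks
\cite{gks} and independently to Drucker \cite{drucker}. Alice holds an array whose
{\em locations} are indexed by $[n]=\{1,\ldots,n\}$. At the start each location
holds the blank symbol $*$. The locations are announced to her one at a time, in
the order of a permutation $\sigma=(\sigma_1,\ldots,\sigma_n)$ that she does not
know in advance. As each of the first $n-1$ arrives, she must permanently write 0
or 1 there. The last location is filled with a bit $b$ over which she has no
control. The finished array is the {\em message}. Bob sees only the message, and
must name a set $J\subseteq[n]$ with $\sigma_n\in J$.

A {\em protocol} is a pair of deterministic strategies that succeeds on every
input $(\sigma,b)$, and its {\em cost} is the largest size of $J$ on any input. We
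write $C(n)$ for the least cost of a protocol for $G_n$.

The basic example is the {\em AND-OR protocol} of \cite{gks}. Split $[n]$ into at
most $\lceil\sqrt n\rceil$ nonempty blocks of size at most $\lceil\sqrt n\rceil$,
and let Alice write 1 exactly when the arriving location completes its block. If
$b=0$, the block of $\sigma_n$ is the only block without a 1, and Bob names that
block. If $b=1$, every block has exactly one 1, and Bob names the locations of the
1's. The cost is at most $\lceil\sqrt n\rceil$.

This protocol is {\em monotone}: informally, filling in more of the array can never
change Alice's answer at a location from 1 to 0. The main lower bound of
\cite[Section 4]{gks} is that monotone protocols have cost at least
$\lfloor\sqrt n\rfloor$. Our purpose is to prove this more simply. We obtain it
with the floor replaced by a ceiling (Theorem~\ref{thm:main}).

\subsection{Connection to the Sensitivity Conjecture}
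The interest of the game comes from the inequality $s(f)\geq C(\deg(f))$, proved in
\cite{gks}, between the sensitivity and the real degree of a boolean function $f$.
By this inequality, a bound $C(n)=n^{\Omega(1)}$ would have established the
sensitivity conjecture. Huang \cite{huang} later settled the conjecture by a
spectral argument, showing that $s(f)\geq\sqrt{\deg(f)}$. His theorem does not give
a lower bound for the game, because the reduction turns functions into protocols
and not conversely.

\subsection{Background on the Cost of the Game}
Without monotonicity the square root bound is false. A constant factor was saved in
\cite{gks}, and the upper bound on $C(n)$ was then lowered to $O(n^{0.4732})$ by
Szegedy \cite{szegedy}, to $O(n^{0.4696})$ by Ingram \cite{ingram}, and to
$O(n^{0.4693})$ by Petrenko \cite{petrenko}.

The only earlier proof of the monotone lower bound that we know is the one of
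Gilmer, Kouck\'y and Saks. (Our comparison is with its text in the arXiv version of
\cite{gks}.) They list Alice's bits in order of arrival and choose the permutation
that makes this word lexicographically least. The argument then runs through five
claims. It shows that 0's survive certain sequences of ``bumps'' of locations to
the end of the permutation, determines the shape of the least word, and finds a
first message on which Bob has many candidates. It then controls the effect of one
bump by means of a second round of bumps, and sorts the bumped locations by the
time at which a new 0 appears in order to find a second such message.

We keep two of their ideas. One is that 0's survive when other locations are
postponed: Claim~\ref{claim:zeros} below is a special case of their first claim,
proved by the same induction. The other is to put each location last in turn, and
to count using a single message and its neighbors. What we change is the extremal
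choice. We minimize the {\em number} of 1's in the message, and we use one explicit
reordering for each location. Monotonicity then confines the new 1's to the old
ones, and minimality says at once that at most one of the old ones is lost. The
lexicographic order, the analysis of the least word, the second round of bumps and
the tracking of arrival times all become unnecessary. The step from floor to
ceiling comes from a slightly more careful final count.

\subsection{Outline of the Paper}
In Section~\ref{sec:lower} we define monotone protocols and prove the lower bound,
using no outside results. In Section~\ref{sec:variant} we note that the same
argument proves a stronger variant.

\section{The Lower Bound for Monotone Protocols}\label{sec:lower}

We use the definitions of \cite{gks}. A protocol is {\em order oblivious} if
Alice's strategy is given by maps $A_1,\ldots,A_n:\{0,1,*\}^n\to\{0,1\}$: when a
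location $\ell$ other than the last arrives and the current array is $\alpha$, she
writes $A_\ell(\alpha)$. An array $\beta$ {\em extends} $\alpha$ if the two agree
at every location that is filled in $\alpha$. An order oblivious protocol is
{\em monotone} if $A_\ell(\alpha)\leq A_\ell(\beta)$ for all $\ell$ whenever $\beta$
extends $\alpha$.

We identify a message with the set of locations where it has a 1, and write $J(S)$
for Bob's output on the message $S$.

\begin{theorem}\label{thm:main}
Every monotone protocol for $G_n$ has cost at least $\lceil\sqrt n\rceil$.
\end{theorem}

\begin{proof}
Let $c$ be the cost. Among all inputs with $b=1$, choose one, $(\sigma,1)$, whose
message $T$ has the least size, and let $t=|T|$.

For each $k\in[n]$, consider the following order of arrival $\tau^{(k)}$:
\begin{center}
first the locations outside $T\cup\{k\}$, ordered as in $\sigma$;\quad
then $T\setminus\{k\}$, in any order;\quad then $k$.
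\end{center}
Let $S_k$ be the set of locations where Alice writes 1 before $k$ arrives. The
message is then $S_k$ if $b=0$ and $S_k\cup\{k\}$ if $b=1$, and Bob's output on each
of these contains $k$.

\begin{claim}\label{claim:zeros}
$S_k\subseteq T\setminus\{k\}$.
\end{claim}

\begin{proof}
We show, by induction along $\tau^{(k)}$, that Alice writes 0 at each
$\ell\notin T\cup\{k\}$. Let $\alpha$ and $\beta$ be the arrays just before $\ell$
arrives under $\tau^{(k)}$ and under $\sigma$, respectively. The filled locations of
$\alpha$ hold 0 by induction. They precede $\ell$ in $\sigma$ and lie outside $T$,
so they hold 0 in $\beta$ too. Thus $\beta$ extends $\alpha$. Since $\ell\notin T$
and $\sigma_n\in T$, Alice herself wrote 0 at $\ell$ under $\sigma$. Hence
$A_\ell(\alpha)\leq A_\ell(\beta)=0$.
\end{proof}

The choice of $T$ gives $|S_k\cup\{k\}|\geq t$. Together with the claim, this has
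two consequences.
\begin{itemize}
\item If $k\in T$, then $S_k\cup\{k\}=T$, so $k\in J(T)$. Hence $T\subseteq J(T)$
and $t\leq c$.
\item For every $k$, either $S_k=T$ or $S_k=T\setminus\{u\}$ for some $u\in T$.
\end{itemize}
Now count the locations $k$ according to the value of $S_k$, recalling that
$k\in J(S_k)\setminus S_k$. The value $T$ occurs for at most
$|J(T)\setminus T|\leq c-t$ locations, and each of the $t$ values $T\setminus\{u\}$
occurs for at most $c$ locations. Therefore
\[
n\;\leq\;(c-t)+tc\;\leq\;(c-t)c+tc\;=\;c^2 .
\]
As $c$ is an integer, $c\geq\lceil\sqrt n\rceil$.
\end{proof}

In the AND-OR protocol, $A_\ell(\alpha)=1$ exactly when all other locations in the
block of $\ell$ are filled in $\alpha$. This condition is preserved by extension, so
the protocol is monotone. Consequently the least cost of a monotone protocol for
$G_n$ is exactly $\lceil\sqrt n\rceil$, for every $n\geq1$.

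\section{A Stronger Variant of Theorem 1}\label{sec:variant}

Monotonicity was used only in Claim~\ref{claim:zeros}, and the two values of $b$
played different roles in the count. Both observations can be put into the
statement.

Call a protocol, order oblivious or not, {\em zero preserving} if the following
holds for every $\sigma$ and every set $Z\subseteq\{\sigma_1,\ldots,\sigma_{n-1}\}$ of
locations at which Alice writes 0 under $\sigma$: when the elements of $Z$ arrive
first, in a suitable order, she again writes 0 at all of them. The induction in
Claim~\ref{claim:zeros} shows that monotone protocols are zero preserving. For
$b\in\{0,1\}$, let $c_b$ be the largest size of Bob's output on an input with final
bit $b$.

\begin{proposition}
Every zero preserving protocol for $G_n$ satisfies $c_0c_1\geq n$.
\end{proposition}

\begin{proof}
Follow the proof of Theorem~\ref{thm:main}, beginning $\tau^{(k)}$ with the order
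that the definition supplies for $Z=[n]\setminus(T\cup\{k\})$. Then
Claim~\ref{claim:zeros} holds by assumption. The message $T$ is sent with $b=1$, so
$t\leq|J(T)|\leq c_1$. For $u\in T$, the message $T\setminus\{u\}=S_u$ is sent with
$b=0$, so $|J(T\setminus\{u\})|\leq c_0$. Since $c_0\geq 1$, the count becomes
$n\leq(c_1-t)+tc_0\leq c_0c_1$.
\end{proof}

This is also tight: for $n=pq$, the AND-OR protocol with $q$ blocks of size $p$ has
$c_0=p$ and $c_1=q$.

\begin{thebibliography}{9}

\bibitem{drucker}
A.~Drucker.
\newblock A note on a communication game.
\newblock arXiv:1706.07890, 2017.

\bibitem{gks}
J.~Gilmer, M.~Kouck\'y, and M.~Saks.
\newblock A communication game related to the sensitivity conjecture.
\newblock arXiv:1511.07729, 2015. Journal version: {\em Theory of Computing},
13(7):1--18, 2017. Preliminary version: A new approach to the sensitivity
conjecture, ITCS 2015.

\bibitem{huang}
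H.~Huang.
\newblock Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture.
\newblock {\em Annals of Mathematics}, 190(3):949--955, 2019.

\bibitem{ingram}
D.~Ingram.
\newblock An upper bound on the GKS game via max bipartite matching.
\newblock arXiv:1712.01149, 2017.

\bibitem{petrenko}
I.~Petrenko.
\newblock An improvement of the upper bound for GKS communication game.
\newblock arXiv:2001.03924, 2020.

\bibitem{szegedy}
M.~Szegedy.
\newblock An $O(n^{0.4732})$ upper bound on the complexity of the GKS communication
game.
\newblock arXiv:1506.06456, 2015.

\end{thebibliography}

\end{document}
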